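\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sph}{\mathbb{S}^4}
\newcommand{\one}{\mathbf{1}}
\newcommand{\LL}{\mathrm{LL}}
\newcommand{\Cb}{C^1_{\mathrm b}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\pd}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\hv}{\mathsf{v}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Roman{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\title[Desingularization of the Hill--Norbury family]
{A short construction of smooth and swirling vortex rings near the Hill--Norbury family}
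\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Radu and Stevenson recently showed that Hill's vortex and Norbury's rings of small flux are limits of smooth traveling vortex rings. The approximating rings can be taken free of swirl, or with prescribed helicity and arbitrarily large prescribed meridional vorticity.

We give a short proof of both theorems in full. An estimate obtained by slicing along lines shows that every vorticity law trapped between two nearby step functions has the same linearization near Hill's vortex. One application of Schauder's theorem, centered at the target ring, then gives existence and convergence together.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Traveling axisymmetric flows and Hicks' equation}

Consider a solution of the incompressible Euler equations that translates rigidly in the direction $e_3$. In units where its speed is $2$, its profile satisfies
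\begin{equation}\label{euler}
  (u-2e_3)\cdot\nabla u+\nabla p=0\quad\text{and}\quad\nabla\cdot u=0\quad\text{in }\R^3.
\end{equation}
Let $(r,\theta,z)$ be cylindrical coordinates and let $\Pi=\{(r,z):r>0\}$. Axisymmetric solutions are sought in the form
\begin{equation}\label{ansatz}
  u=\frac1r\big(-\pd_z\psi\,e_r+\pd_r\psi\,e_3+S(\Psi)\,e_\theta\big),\qquad\Psi=\psi-r^2-k,
\end{equation}
where $k\ge0$ is the flux and $S$ is the circulation function. Given a vorticity law $\Gamma$, the stream function $\psi$ is to solve Hicks' equation
\[
  -(\pd_r^2-r^{-1}\pd_r+\pd_z^2)\psi=r^2\Gamma(\Psi)+(SS')(\Psi).
\]
Write $\psi=r^2\Phi$ and regard $\Phi$ as a function of $y=(y',z)\in\R^4\times\R$, with $r=|y'|$. Hicks' equation then reads
\begin{equation}\label{hicks}
  -\Delta\Phi=\Gamma(\Psi)+r^{-2}(SS')(\Psi)\quad\text{in }\R^5.
\end{equation}
We call a function on $\R^5$ \emph{symmetric} if it depends only on $r$ and $|z|$. We use the same letter for the corresponding functions on $\Pi$ and on $\R^3$.

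\subsection{The idealized rings of Hill and Norbury}

Let $H(\Pi)$ be the completion of $C_{\mathrm c}^\infty(\Pi)$ for the inner product $\langle\psi,\varphi\rangle=\int_\Pi r^{-1}\nabla\psi\cdot\nabla\varphi\dd r\dd z$. An \emph{idealized ring} of flux $k$ is a nonzero $\psi\in H(\Pi)$, even in $z$, such that
\begin{equation}\label{ideal}
  \langle\psi,\varphi\rangle=15\int_{\{\psi>r^2+k\}}\varphi\,r\dd r\dd z\quad\text{for all }\varphi\in C^\infty_{\mathrm c}(\Pi).
\end{equation}
This is Hicks' equation with $S=0$ and $\Gamma=15\cdot\one_{(0,\infty)}$. Hill's vortex~\cite{Hill} is the idealized ring $\psi^0=r^2\hv$ of flux zero, where
\[
  \hv(y)=\tfrac52-\tfrac32|y|^2\ \text{ for }|y|\le1,\qquad \hv(y)=|y|^{-3}\ \text{ for }|y|\ge1.
\]

\begin{defn}[The target family]\label{def:family}
Let $\psi^k$, $0<k\le\mathbf k$, be Norbury's branch of idealized rings of flux $k$, see~\cite{Norbury,AF88}. This branch issues from Hill's vortex:
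\begin{equation}\label{norbury}
  \psi^k\to\psi^0\ \text{ in }H(\Pi)\ \text{ as }k\to0.
\end{equation}
For $0\le k\le\mathbf k$, let $u^k$ be the field~\eqref{ansatz} with $\psi=\psi^k$ and $S=0$.
\end{defn}

We use nothing about this family beyond~\eqref{ideal} and~\eqref{norbury}. Remark~\ref{rmk:AF} checks that~\eqref{norbury} also follows from the characterization of the branch used in~\cite{RS}.

\subsection{Earlier work and the purpose of this note}

Variational constructions of vortex rings with general vorticity laws go back to Fraenkel and Berger~\cite{FB} and to Ni~\cite{Ni}, who brought the formulation~\eqref{hicks} into the subject. Turkington~\cite{Turkington} treated rings with swirl. For the idealized problem, Amick and Fraenkel proved uniqueness at zero flux~\cite{AF86} and, under an energy bound, at small flux~\cite{AF88}. Amick and Turner~\cite{AT} obtained a global branch by regularizing the vorticity law and using degree theory. Recently Qin and Zhan~\cite{QZ} showed that this branch reaches every flux, and Abe and Woo~\cite{AW} obtained Hill's vortex as a limit of constrained energy maximizers.

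The two theorems below are due to Radu and Stevenson~\cite{RS}. Their proof inverts the regularized nonlinear operator uniformly in the regularization parameter. This requires quantitative coordinates and density estimates for families of level sets, together with a Newton-type surjectivity theorem from~\cite{VPD}. They then pass to the singular limit by compactness and identify the limit through~\cite{AF88}. Our purpose is to give a proof that needs none of these steps.

Several ingredients are borrowed. The nondegeneracy of Hill's vortex appears in~\cite{Norbury,AT,Wan,RS}, and combining it with a topological argument is an idea of~\cite{AT}. From~\cite{RS} we take the use of two disjointly supported circulation profiles whose parameters are adjusted inside a Schauder argument, as well as the argument for the shape of the core in Lemma~\ref{lem:core}. Lemma~\ref{lem:planes} is the moving plane method of~\cite{GNN}, in the small-measure form of~\cite{BN}. The new points are Theorem~\ref{thm:linear}, the centering of the construction at the target ring, and the use of a single sinusoid in place of the comb functions of~\cite{RS}.

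\subsection{Main results}

The log-Lipschitz norm is
\[
  \|f\|_{\LL}=\|f\|_\infty+\sup_{0<|x-\tilde x|\le1}\frac{|f(x)-f(\tilde x)|}{|x-\tilde x|\,(1+|\log|x-\tilde x||)}.
\]
By a \emph{smooth ring} we mean an axisymmetric field $u\in(L^2\cap C^\infty)(\R^3;\R^3)$ with the following properties.
\begin{enumerate}
  \item[(R1)] It solves~\eqref{euler} for some $p\in C^\infty(\R^3)$.
  \item[(R2)] The component $e_r\cdot u$ is odd in $z$ and is positive where $r>0$ and $z>0$. The components $e_\theta\cdot u$ and $e_3\cdot u$ are even in $z$.
  \item[(R3)] The support of $\nabla\times u$ is a topological solid torus with smooth boundary, contained in $\{|x|<2,\ r>0\}$.
\end{enumerate}

\begin{mainthm}[Approximation without swirl, proved in Section~\ref{ss:main}]\label{thm:I}
There are constants $0<k^\star\le\mathbf k$ and $C<\infty$ with the following property. For each $0\le k\le k^\star$ there are smooth rings $u_n$, $n\in\N$, with $e_\theta\cdot u_n=0$ and
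\begin{equation}\label{conclusion}
  \sup_n\|u_n\|_{L^2\cap\LL}\le C,\qquad
  \lim_{n\to\infty}\big(\|u_n-u^k\|_{L^2}+\|u_n-u^k\|_{C^\alpha_{\mathrm b}}\big)=0\quad\text{for all }0<\alpha<1.
\end{equation}
\end{mainthm}

\begin{mainthm}[Approximation with prescribed swirl, proved in Section~\ref{ss:main}]\label{thm:II}
The constants in Theorem~\ref{thm:I} can be chosen so that the following also holds. Let $0\le k\le k^\star$, let $h_n\in[-1/C,1/C]$ tend to zero, and let $m_n\in[1,\infty)$ be arbitrary. Then there are smooth rings $u_n$ that satisfy~\eqref{conclusion} and, for every $n$, have these further properties.
\begin{enumerate}
  \item The swirl $e_\theta\cdot u_n$ is not identically zero and is supported in $\{r\ge C^{-1},\ |x|\le1-C^{-1}\}$.
  \item The helicity and the total meridional vorticity take the prescribed values:
  \[
    \int_{\R^3}u_n\cdot\nabla\times u_n=h_n,\qquad\int_{\R^3}|(I-e_\theta\otimes e_\theta)(\nabla\times u_n)|=m_n.
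  \]
\end{enumerate}
\end{mainthm}

\subsection{Outline of the proof and conventions}

Let $K(y)=(8\pi^2)^{-1}|y|^{-3}$ be the fundamental solution of $-\Delta$ in $\R^5$, so that $\hv=15K*\one_{\{\hv>1\}}$. The radial derivative of $\hv$ on the unit sphere $\Sph$ is $-3$. Adding a small function $w$ to $\hv$ therefore moves the boundary of the core outward by about $w/3$, and this changes the potential by about
\begin{equation}\label{defQ}
  Qw(x)=5\int_{\Sph}K(x-\sigma)w(\sigma)\dd\sigma.
\end{equation}
Theorem~\ref{thm:linear} shows that this approximation has a small relative error, at every Norbury ring of small flux as well as at $\hv$. It uses only that the vorticity law lies between two nearby step functions, so the law is never differentiated. Since $I-Q$ is invertible on symmetric functions, Newton's map with the frozen derivative $I-Q$ preserves arbitrarily small balls about the target ring. Its fixed points are close to the target by construction.

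The swirl comes from a localized wave $a\lambda^{-1}\sin(\lambda s)$. Its total variation is comparable to $a$, while its contribution to~\eqref{hicks} is of size $a^2/\lambda$, which is negligible for large $\lambda$. A separate small bump sets the helicity.

Throughout, $B=\{y\in\R^5:|y|<2\}$, and $X$ is the space of symmetric continuous functions on $\R^5$ that vanish at infinity, with the supremum norm. We write $\|f\|_{\Cb}=\|f\|_\infty+\|\nabla f\|_\infty$. We fix two smooth functions $\gamma,\beta:\R\to[0,1]$ such that
\[
  \{\gamma>0\}=(0,\infty),\qquad\gamma=1\text{ on }[1,\infty),\qquad\varnothing\ne\supp\beta\subset(\tfrac1{10},\tfrac15).
\]
The constants implied by $\lesssim$, $\gtrsim$ and $O(\cdot)$ depend on nothing except these two functions.

\section{Potentials and nondegeneracy}

This section collects the linear estimates and places the Hill--Norbury family near $\hv$ in $\Cb(\R^5)$.

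\subsection{Volume potentials}

\begin{lem}[Newtonian potential estimates]\label{lem:newton}
Let $f\in(L^1\cap L^\infty)(\R^5)$.
\begin{enumerate}
  \item We have $\|K*f\|_{\Cb}\lesssim\|f\|_{L^1}+\|f\|_{L^6}$.
  \item If $f$ vanishes outside $B$, then
  \[
    (1+|y|)^3|K*f|+(1+|y|)^4|\nabla K*f|\lesssim\|f\|_{L^6},\qquad
    \|\nabla K*f\|_{\LL}+\sup_{|y|\ge3}|y|^5|\nabla^2K*f|\lesssim\|f\|_\infty.
  \]
\end{enumerate}
\end{lem}
\begin{proof}
All bounds but the log-Lipschitz one follow from H\"older's inequality, since $|\nabla^jK|\lesssim|y|^{-3-j}$ for $j\le2$ and $K,\nabla K\in L^{6/5}_{\mathrm{loc}}$. For $d=|x-\tilde x|\le1$ we have
\[
  \int_B|\nabla K(x-y)-\nabla K(\tilde x-y)|\dd y\lesssim\int_{|y|<3d}\frac{\mathrm dy}{|y|^4}+d\int_{B\cap\{|x-y|>2d\}}\frac{\mathrm dy}{|x-y|^5}\lesssim d(1+|\log d|).\qedhere
\]
\end{proof}

\begin{lem}[The family in five dimensions]\label{lem:family}
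Put $\Phi^k=\psi^k/r^2$ and $A_k=\{r^2(\Phi^k-1)>k\}\subset\R^5$. Then $\Phi^k=15K*\one_{A_k}$, and $\Phi^k\to\hv$ in $\Cb$ as $k\to0$. In particular, $A_k\subset B$ and $\Phi^k\in X$ for small $k$.
\end{lem}
\begin{proof}
Integration by parts gives $2\pi^2\langle\psi,\varphi\rangle=\int_{\R^5}\nabla(\psi/r^2)\cdot\nabla(\varphi/r^2)$ for $\psi,\varphi\in C_{\mathrm c}^\infty(\Pi)$. The axis $\{r=0\}$ has zero capacity, so this identifies $H(\Pi)$ with the functions of $(r,z)$ in $\dot H^1(\R^5)\subset L^{10/3}(\R^5)$. Hence~\eqref{ideal} becomes $-\Delta\Phi^k=15\cdot\one_{A_k}$, and~\eqref{norbury} gives $\Phi^k\to\hv$ in $L^{10/3}$. The set $A_k\subset\{\Phi^k>1\}$ has finite measure. Thus $\Phi^k-15K*\one_{A_k}$ is harmonic and lies in $L^{10/3}$, so it vanishes.

For $0<\eta<1/4$, the symmetric difference of $A_k$ and the unit ball is contained in
\[
  \{|\hv-1|\le2\eta\}\cup\{|\Phi^k-\hv|>\eta\}\cup\{|y|<1,\ r^2\le k/\eta\}.
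\]
The first set has measure $O(\eta)$, and the measures of the other two tend to zero with $k$. So the measure of the symmetric difference tends to zero, and Lemma~\ref{lem:newton}(1) applies.
\end{proof}

\subsection{The linearized operator}

Formula~\eqref{defQ} defines $Qf$ on $\R^5$ for every $f\in L^\infty(\Sph)$.

\begin{lem}[Single layer estimates]\label{lem:layer}
For $f\in L^\infty(\Sph)$, $x,\tilde x\in\R^5$ and $0<\tau\le1/2$ we have
\begin{gather}
  |Qf(x)|\lesssim\|f\|_{L^7(\Sph)},\qquad|Qf(x)-Qf(\tilde x)|\lesssim|x-\tilde x|^{1/2}\|f\|_\infty,\label{Qbounds}\\
  \int_{\Sph}\sup_{|s-1|\le\tau}|s^4K(x-s\sigma)-K(x-\sigma)|\dd\sigma\lesssim\tau^{1/2}.\label{freeze}
\end{gather}
\end{lem}
\begin{proof}
Write $x=|x|\hat x$ with $\hat x\in\Sph$. For $s\ge1/2$ and $\sigma\in\Sph$ we have $|s\hat x-x|=|s-|x||\le|x-s\sigma|$, so $|\hat x-\sigma|\le4|x-s\sigma|$. Moreover, $\int_{\Sph}|\hat x-\sigma|^{-7/2}\dd\sigma$ is a finite constant. The first bound now follows from H\"older's inequality. The other two follow from $|s^4-1|\lesssim\tau$ and
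\[
  |K(\xi)-K(\tilde\xi)|\lesssim\min\{|\xi|^{-3},\,|\xi-\tilde\xi||\xi|^{-4}\}\le|\xi-\tilde\xi|^{1/2}|\xi|^{-7/2}\qquad\text{for }|\xi|\le|\tilde\xi|.\qedhere
\]
\end{proof}

The operator $Q$ samples $w$ on $\Sph$, while the boundary of the core is only close to $\Sph$. We therefore use, for $0<\tau\le1/2$, an equivalent norm on $X$ that also records oscillation at scale $\tau$:
\[
  \|w\|_\tau=\|w\|_\infty+\tau^{-1/4}\sup_{|x-\tilde x|\le\tau}|w(x)-w(\tilde x)|.
\]
The definition and~\eqref{Qbounds} give
\begin{equation}\label{taunorm}
  \|w\|_\tau\le3\tau^{-1/4}\|w\|_\infty,\qquad\|w\|_\tau\le\|w\|_{\Cb},\qquad\|Qf\|_\tau\lesssim\|f\|_\infty.
\end{equation}

\begin{prop}[Nondegeneracy]\label{prop:nondeg}
The operator $Q$ is compact on $X$, and $I-Q$ is invertible. Moreover, $\|(I-Q)^{-1}f\|_\tau\lesssim\|f\|_\tau$ for $f\in X$, uniformly in $\tau$.
\end{prop}
\begin{proof}
Compactness follows from~\eqref{Qbounds}, the decay of $K$, and the Arzel\`a--Ascoli theorem.

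Let $Y$ be a spherical harmonic of degree $n$. Extend it as $|y|^nY(y/|y|)$ inside $\Sph$ and as $|y|^{-n-3}Y(y/|y|)$ outside. The extension is harmonic off $\Sph$ and decays at infinity, and its radial derivative drops by $(2n+3)Y$ across $\Sph$. It therefore equals $\frac{2n+3}5QY$, and so $QY=\frac5{2n+3}Y$ on $\Sph$.

Suppose that $w\in X$ and $w=Qw$. Since the kernel of $Q$ is symmetric, $w|_{\Sph}$ is orthogonal to all spherical harmonics of degree $n\ne1$. It is even under $y\mapsto-y$, so it is also orthogonal to those of degree one. Thus $w|_{\Sph}=0$, and $w=Qw=0$. The Fredholm alternative gives invertibility. The last claim follows from~\eqref{taunorm} and $(I-Q)^{-1}=I+Q(I-Q)^{-1}$.
\end{proof}

\section{Linearization near Hill's vortex}\label{s:linear}

This section proves the main estimate. Let $\tau>0$ be smaller than a suitable absolute constant. We call a pair $(k,\Phi_0)$ \emph{$\tau$-close} if
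\[
  0\le k\le\tau^4,\qquad\Phi_0\in X\cap\Cb,\qquad\|\Phi_0-\hv\|_{\Cb}\le\tau^4.
\]
Fix such a pair and a number $0<t\le\tau^4$. Off the axis, which is a null set, define
\[
  F=\Phi_0-1-k/r^2,\qquad E=\{|F|\le2t\}.
\]

\subsection{The transition layer}

The layer $E$ consists of a nearly spherical part and a part near the axis. To separate them, put
\[
  J=[1-\tau,1+\tau],\qquad\Sigma=\{\sigma\in\Sph:|\sigma'|\ge\tau\},\qquad W=\{s\sigma:s\in J,\ \sigma\in\Sigma\}.
\]

\begin{lem}[Slicing the layer]\label{lem:slice}
We have the following estimates.
\begin{enumerate}
  \item For $\sigma\in\Sigma$ and $|c|\le2t$,
  \[
    \int_J\big(\one_{\{F+c>0\}}-\one_{\{F>0\}}\big)(s\sigma)\dd s=\frac c3+O(\tau t),\qquad\int_J\one_E(s\sigma)\dd s\le2t.
  \]
  \item $\|K*\one_{E\setminus W}\|_\infty\lesssim\tau^{3/4}t$.
  \item $E\subset B$ and $|E|\lesssim t$.
\end{enumerate}
\end{lem}
\begin{proof}
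For $\sigma\in\Sigma$ we have $k/|\sigma'|^2\le\tau^2$. Hence $g(s)=F(s\sigma)$ satisfies $g(1)=O(\tau^2)$ and $g'=-3+O(\tau)$ on $J$. So $g(J)\supset[-2t,2t]$, and the inverse of $g$ has derivative $-\frac13+O(\tau)$. The first integral equals $g^{-1}(-c)-g^{-1}(0)$, and the first item follows.

On $E$ we have $\hv\ge1-3\tau^4$, so $E\subset B$. If $y\in E$ and $r>2\tau$, then $r/|y|>\tau$ and $|\hv(y)-1|\le3\tau^4+k/r^2\le\tau^2$, so $y\in W$. Since $\max_{i\le4}|y_i|\ge r/2$, the set $E\setminus W$ is therefore covered by the ten convex sets
\[
  P_5^\pm=\{r\le2\tau,\ \tfrac12\le\mp z\le2\},\qquad
  P_i^\pm=\{r\le2\tau,\ |z|\le\tfrac12,\ \pm y_i\ge r/2\}\quad(1\le i\le4).
\]
We claim that
\begin{equation}\label{transverse}
  \pm\pd_iF\ge\tfrac1{32}\quad\text{on }E\cap P_i^\pm,\qquad1\le i\le5.
\end{equation}
For $i=5$ this holds because $\pm\pd_5F\ge3|z|\min\{1,|y|^{-5}\}-\tau^4\ge\frac3{64}-\tau^4$. For $i\le4$, at a point of $E\cap P_i^\pm$ we have
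\[
  k/r^2=\Phi_0-1-F\ge\tfrac98-6\tau^2-3\tau^4\ge1.
\]
As $|\nabla\Phi_0|\le4$, this gives $\pm\pd_iF\ge2k|y_i|/r^4-4\ge1/r-4\ge1$.

Almost every line parallel to $e_i$ misses the axis, and its intersection with $P_i^\pm$ is a segment. By~\eqref{transverse}, $F$ can pass through the values in $[-2t,2t]$ in only one direction along this segment. So the line meets $E\cap P_i^\pm$ in an interval, of length at most $128t$. Let $\pi_i:\R^5\to\R^4$ delete the $i$th coordinate. The set $\pi_iP_i^\pm$ has measure $O(\tau^3)$, so Fubini's theorem gives, for any $x\in\R^5$ and $R>0$,
\[
  \int_{E\cap P_i^\pm}\frac{\mathrm dy}{|x-y|^3}\le128t\int_{\pi_iP_i^\pm}\frac{\mathrm d\xi}{|\pi_ix-\xi|^3}\lesssim t\,(R+R^{-3}\tau^3).
\]
Taking $R=\tau^{3/4}$ proves the second item. Finally, $|E\cap W|\lesssim t$ by the first item, and $|E\setminus W|\lesssim K*\one_{E\setminus W}(0)\lesssim t$ by the second.
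\end{proof}

\subsection{The main estimate}

\begin{thm}[Uniform linearization]\label{thm:linear}
Let $w\in X$ satisfy $\|w\|_\tau\le t$, and let $\chi$ be any symmetric measurable function with
\begin{equation}\label{sandwich}
  \one_{\{F+w>\tau t\}}\le\chi\le\one_{\{F+w>0\}}.
\end{equation}
Then $\rho=\chi-\one_{\{F>0\}}$ satisfies
\[
  \|\rho\|_{L^6}\lesssim t^{1/6}\qquad\text{and}\qquad\|15K*\rho-Qw\|_\tau\lesssim\tau^{1/4}t.
\]
\end{thm}
\begin{proof}
Since $|w|\le t$, we have $|\rho|\le\one_E$. The first bound thus follows from Lemma~\ref{lem:slice}(3).

For $\sigma\in\Sigma$, put $f(\sigma)=3\int_J\rho(s\sigma)\dd s$ and $c_\pm=w(\sigma)\pm2\tau^{1/4}t$, and note that $|c_\pm|\le2t$. On the segment $J\sigma$ we have $|w-w(\sigma)|\le\tau^{1/4}t$, and hence $\one_{\{F+c_->0\}}\le\chi\le\one_{\{F+c_+>0\}}$. Lemma~\ref{lem:slice}(1) gives
\begin{equation}\label{rays}
  |f(\sigma)-w(\sigma)|\lesssim\tau^{1/4}t,\qquad\int_J|\rho(s\sigma)|\dd s\le2t.
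\end{equation}
Using polar coordinates on $W$, we write $15K*\rho-Qw=Q\big((f-w)\one_\Sigma\big)+\mathcal E$, where
\[
  \mathcal E(x)=15\int_\Sigma\int_J\big(s^4K(x-s\sigma)-K(x-\sigma)\big)\rho(s\sigma)\dd s\dd\sigma+15K*(\rho\one_{E\setminus W})(x)-Q(w\one_{\Sph\setminus\Sigma})(x).
\]
The first term of $\mathcal E$ is $O(\tau^{1/2}t)$ by~\eqref{freeze} and~\eqref{rays}. The second is $O(\tau^{3/4}t)$ by Lemma~\ref{lem:slice}(2). The third is $O(\tau^{4/7}t)$ by~\eqref{Qbounds}, because $\Sph\setminus\Sigma$ has measure $O(\tau^4)$. Thus $\|\mathcal E\|_\infty\lesssim\tau^{1/2}t$. By~\eqref{taunorm} and~\eqref{rays}, both $\|\mathcal E\|_\tau$ and $\|Q((f-w)\one_\Sigma)\|_\tau$ are $O(\tau^{1/4}t)$.
\end{proof}

The constants in Proposition~\ref{prop:nondeg} and Theorem~\ref{thm:linear} do not depend on $\tau$. We now \emph{fix} $\tau$, with $\tau^4\le10^{-3}$, so small that in the setting of Theorem~\ref{thm:linear}
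\begin{equation}\label{half}
  \|(I-Q)^{-1}(15K*\rho-Qw)\|_\tau\le t/2.
\end{equation}
By Lemma~\ref{lem:family}, we may then \emph{fix} $k^\star\in(0,\mathbf k]$ such that $(k,\Phi^k)$ is $\tau$-close for all $0\le k\le k^\star$.

\section{Construction of smooth solutions}

We first introduce the circulation functions. We then solve~\eqref{hicks} together with the two integral constraints.

\subsection{Circulation profiles}

\begin{lem}[Interior stream surfaces]\label{lem:interior}
Let $\Psi=r^2(\Phi-1)-\kappa$, where $\Phi\in X$, $\|\Phi-\hv\|_\infty\le\frac1{500}$ and $0<\kappa\le\frac1{500}$.
\begin{enumerate}
  \item We have $\Phi<1$ and $\Psi<0$ for $|y|\ge\frac32$, and $\{\Psi\ge\frac1{10}\}\subset D:=\{r^2\ge\frac1{20},\ r^2+z^2\le\frac{19}{20}\}$.
  \item If also $\|\Phi-\hv\|_{\Cb}\le\frac1{500}$, then every continuous $g\ge0$ supported in $[\frac1{10},\frac3{10}]$ satisfies
  \[
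    \int_\R g\lesssim\int_\Pi g(\Psi)|\nabla\Psi|\dd r\dd z\lesssim\int_\Pi g(\Psi)\,r\dd r\dd z\lesssim\|g\|_\infty.
  \]
\end{enumerate}
\end{lem}
\begin{proof}
For $|y|\ge\frac32$ we have $\hv\le\frac8{27}$. On $B$, the function $\Psi$ is within $\frac1{100}$ of $r^2(\hv-1)$, whose positive part is $\frac32r^2(1-|y|^2)_+$. So $\Psi\ge\frac1{10}$ forces $r^2(1-|y|^2)\ge\frac1{20}$. This proves the first item.

For $|z|\le\frac15$ we have $\Psi(0,z)<0$ and $\Psi(2^{-1/2},z)>\frac3{10}$, so $\int_0^{2^{-1/2}}g(\Psi)\,\pd_r\Psi\dd r=\int_\R g$. Integrating in $z$ gives the first inequality. The others hold because $D$ is bounded and $|\nabla\Psi|\lesssim1\lesssim r$ on $D$.
\end{proof}

Given $m\ge1$ and $0<t\le1$, put
\[
  \lambda=e^{m/t},\qquad\zeta(s)=\lambda^{-1}\beta(s-\tfrac1{10})\sin(\lambda s).
\]
The supports of $\beta$ and $\zeta$ are disjoint subsets of $(\frac1{10},\frac3{10})$.

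\begin{lem}[Small profiles of large variation]\label{lem:profile}
If $t$ is smaller than a constant depending only on $\beta$, then $\int_\R|\zeta'|\gtrsim1$. If $\Lambda\ge1$, $0\le a\le\Lambda m$ and $|b|\le\Lambda t$, then, with $S=a\zeta+b\beta$,
\[
  a\|\zeta\|_\infty\le\Lambda t^2,\qquad\|SS'\|_\infty\lesssim\Lambda^2t^2,\qquad\|S\|_{\LL}\lesssim\Lambda t.
\]
\end{lem}
\begin{proof}
First, $\int|\zeta'|\ge\int\zeta'(s)\cos(\lambda s)\dd s=\frac12\int\beta+O(\lambda^{-1})$. The next two bounds follow from $|\zeta|\le\lambda^{-1}\le(t/m)^2$, $|\zeta'|\lesssim1$ and $SS'=a^2\zeta\zeta'+b^2\beta\beta'$. Finally, the increments of $\zeta$ over a distance $d\le1$ are bounded by a multiple of
\[
  \min\{d,\lambda^{-1}\}\le d(1+|\log d|)/\log\lambda,
\]
where we used that $d(1+|\log d|)$ increases on $(0,1]$. Hence $\|\zeta\|_{\LL}\lesssim1/\log\lambda=t/m$.
\end{proof}

\subsection{The fixed point}

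We use Schauder's theorem in the following form~\cite[Corollary 11.2]{GT}: a continuous map of a nonempty closed convex subset of a Banach space into itself has a fixed point if its image is precompact.

\begin{thm}[Smooth solutions near a given ring]\label{thm:exist}
There is $t_\star\in(0,\tau^4]$ with the following property. Let
\[
  0\le k\le k^\star,\qquad0<t\le t_\star,\qquad0<\ep\le t^8,\qquad\kappa\in[k,k+t^8]\setminus\{0\}.
\]
Suppose either that $h=m=0$, or that $|h|\le t$ and $m\ge1$. Then there are $\Phi\in X\cap C^\infty$ and $S\in C^\infty_{\mathrm c}((\frac1{10},\frac3{10}))$ such that, with
\begin{equation}\label{PsiOmega}
  \Psi=r^2(\Phi-1)-\kappa,\qquad\Omega=15\gamma(\Psi/\ep)+r^{-2}(SS')(\Psi),
\end{equation}
the three statements below are true.
\begin{enumerate}
  \item $\Phi=K*\Omega$, $\ 0\le\Omega\le16$, and $\{\Omega>0\}=\{\Psi>0\}\subset\{|y|<\frac32\}$.
  \item $\|\Omega-15\cdot\one_{A_k}\|_{L^6}\lesssim t^{1/6}$, $\ \|\Phi-\hv\|_{\Cb}\le\frac1{500}$, and $\|S\|_{\LL}\lesssim t$. If $m=0$, then $S=0$.
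  \item $4\pi\int_\Pi S(\Psi)\,\Omega\,r\dd r\dd z=h$ and $2\pi\int_\Pi|S'(\Psi)||\nabla\Psi|\dd r\dd z=m$.
\end{enumerate}
\end{thm}
\begin{proof}
Assume that $m\ge1$. When $h=m=0$, the same proof applies with $S=0$, with $w$ as the only unknown, and with Step 2 omitted. We define a self-map $(w,a,b)\mapsto(\tilde w,\tilde a,\tilde b)$ of
\[
  \mathcal K=\{w\in X:\|w\|_\tau\le t\}\times[0,\Lambda m]\times[-\Lambda t,\Lambda t].
\]
The constant $\Lambda\ge1$ will depend only on $\beta$, and $t_\star$ is taken small in terms of $\Lambda$ and $\tau$. The implied constants in Steps 1 and 2 do not depend on $\Lambda$.

\emph{Step 1: the stream function.} Given $(w,a,b)\in\mathcal K$, let $\Phi=\Phi^k+w$ and $S=a\zeta+b\beta$, and define $\Psi$ and $\Omega$ by~\eqref{PsiOmega}. By Lemmas~\ref{lem:interior}(1) and~\ref{lem:profile}, the term $r^{-2}(SS')(\Psi)$ is $O(\Lambda^2t^2)$, so its absolute value is at most $1$. It vanishes unless $\gamma(\Psi/\ep)=1$. Hence $0\le\Omega\le16$ and $\{\Omega>0\}=\{\Psi>0\}\subset\{|y|<\frac32\}$. Put
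\[
  \tilde\Phi=K*\Omega,\qquad\tilde w=(I-Q)^{-1}(\tilde\Phi-\Phi^k-Qw).
\]

We apply Section~\ref{s:linear} with $\Phi_0=\Phi^k$, so that $\{F>0\}=A_k$ and $\Psi=r^2(F+w)-(\kappa-k)$. If $F+w\le0$, then $\Psi\le0$. If $F+w>\tau t$ and $r\ge t^3$, then $\Psi\ge\tau t^7-t^8\ge\ep$. Thus~\eqref{sandwich} holds for
\[
  \chi=\gamma(\Psi/\ep)\ \text{ on }\{r\ge t^3\},\qquad\chi=\one_{\{F+w>0\}}\ \text{ on }\{r<t^3\}.
\]
The function $\Omega-15\chi$ vanishes outside $B$, and $|B\cap\{r<t^3\}|\lesssim t^{12}$. Therefore $\|\Omega-15\chi\|_{L^6}\lesssim\Lambda^2t^2$. With $\rho=\chi-\one_{A_k}$, Lemma~\ref{lem:family} gives
\[
  \tilde\Phi-\Phi^k-Qw=(15K*\rho-Qw)+K*(\Omega-15\chi).
\]
Apply~\eqref{half} to the first term. Apply Lemma~\ref{lem:newton}, \eqref{taunorm} and Proposition~\ref{prop:nondeg} to the second. We obtain
\[
  \|\tilde w\|_\tau\le t/2+O(\Lambda^2t^2)\le t.
\]
Theorem~\ref{thm:linear} and Lemma~\ref{lem:newton} also give
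\begin{equation}\label{close}
  \|\Omega-15\cdot\one_{A_k}\|_{L^6}\lesssim t^{1/6},\qquad\|\tilde\Phi-\hv\|_{\Cb}\le\tau^4+O(t^{1/6})\le\tfrac1{500}.
\end{equation}

\emph{Step 2: the amplitudes.} The function $\Phi$ is merely continuous, so we evaluate the constraints on $\tilde\Psi=r^2(\tilde\Phi-1)-\kappa$, which is $C^1$. For $g\in C^\infty_{\mathrm c}((\frac1{10},\frac3{10}))$ let
\[
  \mathcal M[g]=2\pi\int_\Pi|g'(\tilde\Psi)||\nabla\tilde\Psi|\dd r\dd z,\qquad
  \mathcal H[g]=4\pi\int_\Pi g(\tilde\Psi)\big(15+r^{-2}(SS')(\tilde\Psi)\big)\,r\dd r\dd z.
\]
As in Step 1, the factor in parentheses lies in $[14,16]$. By~\eqref{close} and Lemmas~\ref{lem:interior}(2) and~\ref{lem:profile},
\[
  \mathcal M[\zeta]\gtrsim1,\qquad\mathcal H[\beta]\gtrsim1,\qquad|b|\mathcal M[\beta]\lesssim\Lambda t,\qquad|a\mathcal H[\zeta]|\lesssim\Lambda t^2.
\]
For small $t$, the last two quantities are at most $1$ and $t$, respectively. Hence
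\[
  \tilde a=\frac{m-|b|\mathcal M[\beta]}{\mathcal M[\zeta]}\qquad\text{and}\qquad\tilde b=\frac{h-a\mathcal H[\zeta]}{\mathcal H[\beta]}
\]
satisfy $0\le\tilde a\lesssim m$ and $|\tilde b|\lesssim t$. Choose $\Lambda$ larger than these two implied constants. Then $(\tilde w,\tilde a,\tilde b)\in\mathcal K$.

\emph{Step 3: conclusion.} The map $(w,a,b)\mapsto\Omega$ is continuous into $L^\infty(B)$. So $\tilde\Phi\in\Cb$, and with it $(\tilde w,\tilde a,\tilde b)$, depends continuously on $(w,a,b)$. By Lemma~\ref{lem:newton}(2), $\tilde\Phi$ ranges over a precompact subset of $X$. Since $Q$ is compact, the image of our map is precompact, and Schauder's theorem gives a fixed point.

At the fixed point, $\tilde w=w$ means that $\tilde\Phi=\Phi$. The first two items then follow from Step 1 and Lemma~\ref{lem:profile}. The equations $\tilde b=b$ and $\tilde a=a$ say that $\mathcal H[S]=h$ and, by disjointness of the supports, that $\mathcal M[S]=m$. This is the third item.

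Finally, $\Omega=G(y',\Phi)$ for a function $G$ that is smooth on $\R^4\times\R$, since $\kappa>0$ makes it vanish near $\{y'=0\}$. Thus $\Phi\in C^j$ implies $\Omega\in C^j_{\mathrm c}$, and then $\Phi=K*\Omega\in C^{j+1}$. So $\Phi$ is smooth.
\end{proof}

\section{Vortex geometry, Euler reconstruction, and main results}

It remains to turn these solutions into smooth rings. In the first two subsections, $\Phi$, $S$, $\Psi$ and $\Omega$ are as in Theorem~\ref{thm:exist}.

\subsection{Monotonicity and the vortex core}

\begin{lem}[Strict monotonicity]\label{lem:planes}
We have $\pd_z\Phi<0$ wherever $z>0$.
\end{lem}
\begin{proof}
Recall that $-\Delta\Phi=G(y',\Phi)$, where $G$ is smooth and $G(y',q)=0$ for $q\le1$. Recall also that $\Phi<1$ outside $B$. For $\ell>0$, define $V_\ell(y)=\Phi(y',2\ell-z)-\Phi(y',z)$ on $\{z\ge\ell\}$. Then $-\Delta V_\ell=c_\ell V_\ell$, where the difference quotient $c_\ell$ of $G$ is bounded by a constant $L$ independent of $\ell$.

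If $V_\ell(y)<0$ and $y\notin B$, then both values of $\Phi$ are below $1$, so $c_\ell(y)=0$. Let $N_\ell=\{y\in B:z>\ell,\ V_\ell(y)<0\}$. The negative part $V_\ell^-$ vanishes on $\{z=\ell\}$, and the decay in Lemma~\ref{lem:newton}(2) allows us to use it as a test function. The inequalities of H\"older and Sobolev give
\[
  \int_{z>\ell}|\nabla V_\ell^-|^2\le L\int_{N_\ell}(V_\ell^-)^2\lesssim L|N_\ell|^{2/5}\int_{z>\ell}|\nabla V_\ell^-|^2.
\]
Hence $V_\ell\ge0$ whenever $|N_\ell|$ is below a positive threshold independent of $\ell$.

The set $\mathcal L=\{\ell>0:V_\ell\ge0\}$ therefore contains $[2,\infty)$, and it is closed in $(0,\infty)$. Let $\ell\in\mathcal L$. If $V_\ell$ vanished identically, then $\Phi$ would be even about both $z=0$ and $z=\ell$, hence periodic in $z$. This is impossible for a nonzero element of $X$. So $V_\ell>0$ in $\{z>\ell\}$ by the strong maximum principle. By dominated convergence, $|N_{\ell'}|\to0$ as $\ell'\to\ell$. Thus $\mathcal L$ is also open, and $\mathcal L=(0,\infty)$. Hopf's lemma now gives $-2\pd_z\Phi=\pd_zV_\ell>0$ on $\{z=\ell\}$ for every $\ell>0$.
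\end{proof}

\begin{lem}[Shape of the core]\label{lem:core}
In the $(r,z)$-plane, the closure of $\{\Psi>0\}$ is a closed topological disk with smooth boundary, contained in $\{r>0,\ r^2+z^2<4\}$.
\end{lem}
\begin{proof}
For $z=0$ and $0<r\le2$, the function $r^{-1}\pd_r\Psi=2(\Phi-1)+r\pd_r\Phi$ is within $\frac1{250}$ of its value for $\Phi=\hv$. That value is $3-6r^2$ for $r\le1$ and $-2-r^{-3}$ for $r\ge1$. So $\pd_r\Psi(\cdot,0)$ is positive on $(0,\frac12]$ and negative on $[\frac{\sqrt3}2,2]$. On $[\frac12,\frac{\sqrt3}2]$ we have $\Psi(\cdot,0)\ge\frac9{32}-\frac1{100}>0$. Also $\Psi<0$ on the axis and for $|y|\ge\frac32$. Thus $\Psi(\cdot,0)$ has exactly two zeros $0<r_-<r_+$, both simple.

By Lemma~\ref{lem:planes} and evenness, $\{\Psi>0\}=\{r_-<r<r_+,\ |z|<Z(r)\}$, where $Z$ is continuous on $[r_-,r_+]$ and vanishes only at the endpoints. The boundary is smooth because $\nabla\Psi\ne0$ on $\{\Psi=0\}$.
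\end{proof}

\subsection{The velocity field}

For a symmetric $C^1$ function $\phi$, define a vector field on $\R^3$ by
\[
  U[\phi]=-r\pd_z\phi\,e_r+(2\phi+r\pd_r\phi)e_3=\big(-x_1\pd_5\phi,\ -x_2\pd_5\phi,\ 2\phi+x_1\pd_1\phi+x_2\pd_2\phi\big).
\]
In the last expression, $\phi$ and its derivatives are evaluated at $(x_1,x_2,0,0,x_3)$. Note that $u^k=U[\Phi^k]$. If $f$ is bounded, symmetric, and zero outside $B$, then Lemma~\ref{lem:newton}(2) gives
\begin{equation}\label{Ubounds}
  |U[K*f](x)|\lesssim(1+|x|)^{-3}\|f\|_{L^6},\qquad\|U[K*f]\|_{\LL}\lesssim\|f\|_\infty.
\end{equation}

\begin{prop}[Reconstruction]\label{prop:euler}
Let $u_{\mathrm s}=r^{-1}S(\Psi)e_\theta$ and $u=U[\Phi]+u_{\mathrm s}$.
\begin{enumerate}
  \item The field $u$ is a smooth ring, and $u_{\mathrm s}$ is supported in the set $D$ of Lemma~\ref{lem:interior}.
  \item Its helicity is $h$ and its total meridional vorticity is $m$.
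  \item We have $\|u\|_{L^2\cap\LL}\lesssim1$ and $\|u-u^k\|_{L^2\cap L^\infty}\lesssim t^{1/6}$.
\end{enumerate}
\end{prop}
\begin{proof}
Lemma~\ref{lem:interior}(1) gives the support of $u_{\mathrm s}$. Since $D$ avoids the axis, $u$ is smooth. Using $-\Delta\Phi=\Omega$, we compute
\[
  \nabla\times U[\Phi]=r\Omega\,e_\theta,\qquad U[\Phi]-2e_3=r^{-1}(-\pd_z\Psi\,e_r+\pd_r\Psi\,e_3),\qquad\nabla\times u_{\mathrm s}=S'(\Psi)(U[\Phi]-2e_3).
\]
With $\Gamma=15\gamma(\cdot/\ep)$, it follows that $\nabla\times u=r\Gamma(\Psi)e_\theta+S'(\Psi)(u-2e_3)$. Hence $(\nabla\times u)\times(u-2e_3)=\Gamma(\Psi)\nabla\Psi$. As $u$ is divergence free, (R1) holds with
\[
  p=-\tfrac12|u-2e_3|^2-\int_0^\Psi\Gamma(s)\dd s.
\]
Property (R2) follows from the evenness of $\Phi$ and Lemma~\ref{lem:planes}. The vorticity vanishes where $\Psi\le0$, and its azimuthal component $r\Omega$ is positive where $\Psi>0$. So Lemma~\ref{lem:core} gives (R3).

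The meridional vorticity is $\nabla\times u_{\mathrm s}$, whose length is $r^{-1}|S'(\Psi)||\nabla\Psi|$. An integration by parts gives
\[
  \int_{\R^3}u\cdot\nabla\times u=\int_{\R^3}\big(U[\Phi]\cdot\nabla\times u_{\mathrm s}+u_{\mathrm s}\cdot\nabla\times U[\Phi]\big)=2\int_{\R^3}S(\Psi)\,\Omega.
\]
The volume element is $2\pi r\dd r\dd z$, so the second item follows from Theorem~\ref{thm:exist}(3).

The field $u_{\mathrm s}$ is the product of $S(\max\{\Psi,0\})$ with a fixed smooth, compactly supported field that equals $r^{-1}e_\theta$ on $D$. The function $\max\{\Psi,0\}$ has Lipschitz constant $O(1)$. Hence $\|u_{\mathrm s}\|_{L^2\cap\LL}\lesssim\|S\|_{\LL}\lesssim t$. The third item, and in particular $u\in L^2$, now follows from~\eqref{Ubounds} applied to $f=\Omega$ and to $f=\Omega-15\cdot\one_{A_k}$.
\end{proof}

\subsection{Proofs of the main results}\label{ss:main}

\begin{proof}[Proof of Theorems~\ref{thm:I} and~\ref{thm:II}]
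Let $k^\star$ be as fixed at the end of Section~\ref{s:linear}. Choose $C\ge\max\{40,1/t_\star\}$ larger than the bound for $\|u\|_{L^2\cap\LL}$ in Proposition~\ref{prop:euler}(3). For Theorem~\ref{thm:I}, put $h_n=m_n=0$. In both cases let
\[
  t_n=\max\{|h_n|,2^{-n}t_\star\},\qquad\ep_n=t_n^8,\qquad\kappa_n=k\ \text{ if }k>0,\qquad\kappa_n=t_n^8\ \text{ if }k=0.
\]
Then $t_n\le t_\star$ and $t_n\to0$. Theorem~\ref{thm:exist} and Proposition~\ref{prop:euler} give smooth rings $u_n$ with helicity $h_n$ and total meridional vorticity $m_n$. They satisfy $\|u_n\|_{L^2\cap\LL}\le C$ and $u_n\to u^k$ in $L^2\cap L^\infty$. Since $u^k\in\LL$ by~\eqref{Ubounds}, interpolation gives convergence in $C^\alpha_{\mathrm b}$ for every $0<\alpha<1$. This proves~\eqref{conclusion}.

If $m_n=0$, then $S=0$ and $u_n$ has no swirl. If $m_n\ge1$, then $\nabla\times u_{\mathrm s}\not\equiv0$, so the swirl is nontrivial. It is supported in $D$, which lies in $\{r\ge C^{-1},\ |x|\le1-C^{-1}\}$ because $C\ge40$.
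\end{proof}

\begin{rmk}[On the description of Norbury's branch]\label{rmk:AF}
In~\cite{RS} the branch is recognized through the following theorem of Amick and Fraenkel~\cite{AF88}. For each large $M$ and all sufficiently small $k>0$, the only idealized ring of flux $k$ with norm at most $M$ in $H(\Pi)$ is $\psi^k$. Our proof does not need this theorem. A reader who prefers it as a starting point can recover~\eqref{norbury} as follows.

The case $k=0$ of Theorem~\ref{thm:exist} does not use~\eqref{norbury}. Apply it with $h=m=0$ and $\kappa=t^8$, and let $\ep\to0$. By Lemma~\ref{lem:newton}(2), a subsequence of the solutions converges in $\Cb$ to some $\Phi_*$ whose distance from $\hv$ in $\Cb\cap\dot H^1$ is $O(t^{1/6})$. For small $t$, the pair $(\kappa,\Phi_*)$ is $\tau$-close, so $\{r^2(\Phi_*-1)=\kappa\}$ is a null set by Lemma~\ref{lem:slice}(3). Dominated convergence then shows that $r^2\Phi_*$ is an idealized ring of flux $\kappa$. By the quoted theorem it equals $\psi^\kappa$, and~\eqref{norbury} follows.
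\end{rmk}

\end{document}
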